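\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\widetilde{\mathcal{K}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Dl}{D^{\mathrm{l}}}
\newcommand{\Dr}{D^{\mathrm{r}}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\tdelta}{\tilde{\delta}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A direct construction of local $A$-packets}
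\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Atobe's description, by extended multi-segments,
of the local $A$-packets of good parity for split odd special orthogonal and symplectic $p$-adic groups.
The proof starts from Arthur's character identities.
It uses neither M{\oe}glin's construction nor the explicit theory of highest derivatives,
and it yields multiplicity one along the way.
It applies to every admissible order,
and it corrects a sign in the formula for the characters of component groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a $p$-adic field $F$, and write $G_n$ for one of the split groups $\SO_{2n+1}(F)$ and $\Sp_{2n}(F)$.
To an $A$-parameter $\psi$ of $G_n$, Arthur \cite{Ar} attached
a finite multi-set $\Pi_\psi$ of irreducible unitary representations,
and to each member $\pi$ a character $\pair{\cdot,\pi}_\psi$ of the component group of $\psi$.
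These data are specified only through character identities.
M{\oe}glin \cite{M1, M2, M4} constructed the members of $\Pi_\psi$ and proved that none is repeated;
see Xu's account \cite{X2}.
Atobe \cite{At} then recast the construction, for parameters of good parity, in a form suited to computation.
Our aim is a direct proof of his theorem.
\vskip 10pt

We first recall the objects in its statement.
Let $\rho$ be a self-dual irreducible supercuspidal representation of some $\GL_d(F)$,
viewed also as a representation of the Weil group,
and let $S_a$ be the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb{C})$.
We call
\[
[A,B]_\rho = \rho \boxtimes S_a \boxtimes S_b, \qquad a = A+B+1 \geq 1, \quad b = A-B+1 \geq 1,
\]
a \emph{block} if it is of the same type (orthogonal or symplectic) as the dual group of $G_n$.
We put $[x]_\rho = [x,x]_\rho$ and $[B-1,B]_\rho = 0$.
An $A$-parameter of $G_n$ has \emph{good parity} if it is a sum of blocks,
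\[
\psi = \sum_{i \in I} [A_i,B_i]_{\rho_i}.
\]
Its component group is generated by elements $\alpha_i$, $i \in I$.
On each set $I_\rho = \{i \in I \mid \rho_i = \rho\}$ fix an \emph{admissible} order,
that is, a total order in which $A_i > A_j$ and $B_i > B_j$ together force $i \succ j$.
We say that $\psi$ is a \emph{non-negative DDR} (discrete diagonal restriction)
if all $B_i \geq 0$ and $B_i > A_j$ whenever $i \succ j$.

\begin{defi}[{\cite[\S 3]{At}}]\label{def.E}
\begin{enumerate}
\item
An \emph{extended multi-segment} with support $\psi$ is a family $\EE = (l_i,\eta_i)_{i \in I}$
of integers $0 \leq l_i \leq b_i/2$ and signs $\eta_i$ with
$\prod_i (-1)^{[b_i/2]+l_i}\eta_i^{b_i} = 1$.
The sign $\eta_i$ is disregarded when $l_i = b_i/2$.
\item
If $\psi$ is a non-negative DDR, $\pi(\EE)$ is the socle of the standard module
\[
J(\EE) = \bigtimes_{i \in I} \bigtimes_{k=0}^{l_i-1} \Delta_{\rho_i}[B_i+k,-(A_i-k)] \rtimes \pi(\phi,\ep).
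\]
Here $\phi = \sum_i \sum_{x=B_i+l_i}^{A_i-l_i} [x]_{\rho_i}$ and $\ep([B_i+l_i+k]_{\rho_i}) = (-1)^k\eta_i$.
\item
In general, choose integers $t_i \geq 0$ such that
$\psi^t = \sum_i [A_i+t_i,B_i+t_i]_{\rho_i}$ is a non-negative DDR,
and let $\EE^t$ be the same family with support $\psi^t$.
Then $\pi(\EE)$ is obtained from $\pi(\EE^t)$ by applying the derivatives (\S \ref{s.der})
\[
D_{B_i+1,\dots,A_i+1} \circ \dots \circ D_{B_i+t_i,\dots,A_i+t_i}
\]
for $\rho_i$, one index $i$ after another, in increasing order on each $I_\rho$.
\end{enumerate}
\end{defi}

\begin{defi}\label{def.eta}
Two indices $j \prec i$ in $I_\rho$ form an \emph{inversion} if
\[
a_j > a_i, \qquad b_i \not\equiv b_j \bmod 2, \qquad \max\{b_i,b_j\} \text{ is even}.
\]
With $z_i$ the number of inversions containing $i$, put
$\eta_\EE(\alpha_i) = (-1)^{z_i+[b_i/2]+l_i}\eta_i^{b_i}$.
\end{defi}

\begin{thm}\label{main}
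Let $\psi$ be an $A$-parameter of $G_n$ of good parity, with any admissible order,
and let $\EE$ range over the extended multi-segments with support $\psi$.
\begin{enumerate}
\item
$\pi(\EE)$ is irreducible or zero, and is independent of $t$.
\item
The nonzero $\pi(\EE)$ are pairwise inequivalent, and
$\bigoplus_{\pi \in \Pi_\psi} \pi \cong \bigoplus_\EE \pi(\EE)$.
\item
If $\pi(\EE) \neq 0$, then $\pair{\cdot,\pi(\EE)}_\psi = \eta_\EE$.
\end{enumerate}
\end{thm}

This is the construction theorem \cite[Theorem 1.2]{At}, with two changes.
First, when some $B_i$ is negative, Atobe requires that $B_i > B_j$ imply $i \succ j$; we do not.
Second, Definition \ref{def.eta} differs from Definition 3.5 in the arXiv version of \cite{At},
which also counts pairs whose larger $b$ is odd.
That formula needs correcting, as Example \ref{ex.sign} shows.
The further results of \cite{At}, on non-vanishing and on Aubert duals, are not treated here.
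\vskip 10pt

The proof in \cite{At} rests on three substantial results:
M{\oe}glin's theorem for DDR parameters \cite{M2},
the comparison of normalizations of M{\oe}glin--Waldspurger \cite{MW} and Xu \cite[\S 5]{X2},
and the $Z_\rho[0,1]$-derivatives of Atobe--M{\'i}nguez \cite{AM}.
The later treatments known to us depend on the same work.
For metaplectic groups, Chen \cite{Ch} repeats M{\oe}glin's long argument for DDR parameters,
and Hazeltine--Liu--Lo \cite{HLL} deduce the even orthogonal case from the symplectic one.

We use none of these three results.
Besides basic facts on induction, Jacquet modules and tempered representations,
our input is Arthur's theorem and the compatibility of transfer with Jacquet functors (Theorem \ref{endo}).
The argument has three parts.
\begin{itemize}
\item
Deleting the outer rows, or the outer columns, of one Speh representation
relates two $A$-packets through a derivative.
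One lemma handles both moves, and the exponent $0$ plays no special role in it.
\item
The sign of a move is multiplicative in the other blocks, because it is given by a character.
This leaves two small computations, each ending in the equation $1 = c \pm 2$ for a sign $c$.
\item
For a non-negative DDR, column moves account for all non-tempered members.
To find the multiplicity of a tempered $\pi$, we \emph{enlarge} $\psi$ by $[B]_\rho+[A]_\rho$.
This replaces $\pi$ by the irreducible non-tempered representation $\Delta_\rho[B,-A] \rtimes \pi$,
to which a column move applies.
\end{itemize}
The last device takes the place of M{\oe}glin's analysis of her recursive formula,
and it is the main new point.
Several other ingredients are not new.
Lemmas \ref{vanish} and \ref{descent} adapt arguments of M{\oe}glin (see \cite[\S 8]{X2}).
Fixing a sign by positivity is a familiar step (cf.~\cite{X1}),
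and the sign in Definition \ref{def.eta} goes back to \cite{MW}.
Lemma \ref{irred} belongs to the theory of generalized principal series \cite{Mu}; we include a proof.
\vskip 10pt

The facts we quote are collected in \S \ref{s.pre}.
The two moves and their signs occupy \S \ref{s.moves}, and the non-negative DDR case occupies \S \ref{s.ddr}.
Theorem \ref{main} is deduced in \S \ref{s.general}.
\vskip 10pt

\noindent\textbf{Notation.}
Equalities of representations are read in Grothendieck groups.
We write $\pi \leq \Pi$ if $\pi$ is a subquotient of $\Pi$,
and $m(\pi,\Theta)$ for the coefficient of an irreducible $\pi$ in a virtual representation $\Theta$.
A Whittaker datum is fixed.
When $\rho$ is understood, we omit it and write $x$ for $\rho|\cdot|^x$.

\section{Preliminaries}\label{s.pre}

\subsection{Standard modules}
The \emph{segment} $\Delta_\rho[x,y]$, with top $x$, bottom $y$ and centre $(x+y)/2$,
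is the socle of $\rho|\cdot|^x \times \rho|\cdot|^{x-1} \times \dots \times \rho|\cdot|^y$.
Put $\delta_x = \Delta[x,-x]$.
Unlinked segments commute.
The product of two linked segments has length two,
and its generic constituent is the product of their union and their intersection \cite{Z}.

Every irreducible representation $\pi$ of $G_n$ is the socle of a unique standard module
$\Delta_1 \times \dots \times \Delta_r \rtimes \pi_0$,
where the centres are negative and non-decreasing and $\pi_0$ is tempered.
We call the $\Delta_k$ the \emph{Langlands segments} of $\pi$.
We regard the $L$-parameter $\phi_\pi$ as a multi-set of segments:
it consists of the $\Delta_k$, their duals, and the segments making up the parameter of $\pi_0$.
Let $\lambda(\pi)$ be the multi-set of all cuspidal representations in these segments.
Similarly, $L(\mm)$ denotes the representation of a general linear group
whose $L$-parameter is the multi-set of segments $\mm$.
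The \emph{norm} of $\mm$ is $\sum_{\Delta \in \mm} N_\Delta e_\Delta^2$,
where $\Delta$ is a representation of $\GL_{N_\Delta}(F)$ with centre $e_\Delta$.
We need two facts.
\begin{itemize}
\item[(L1)]
In a standard module of $G_n$ or $\GL_N(F)$, the socle occurs once,
and all other constituents have parameters of smaller norm \cite[XI.2.13]{BW}.
\item[(L2)]
All constituents $\pi$ of a standard module of $G_n$ have the same $\lambda(\pi)$.
\end{itemize}
For (L2) see \cite[\S 4.1]{M3}.
It follows from the description of the cuspidal supports of discrete series in \cite{X1},
which involves tempered packets only.

\subsection{Derivatives}\label{s.der}
For a representation $\pi$ of $G_n$, let $\rho|\cdot|^x \boxtimes D_x(\pi)$
be the $\rho|\cdot|^x$-isotypic part of the semisimplified Jacquet module along $\GL_d(F) \times G_{n-d}$.
Define $\Dl_x(\sigma)$ in the same way for a representation $\sigma$ of a general linear group,
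and put $\Dr_x(\sigma) = \Dl_x(\sigma^\vee)^\vee$.
For a word $w = (x_1,\dots,x_k)$, set $D_w = D_{x_k} \circ \dots \circ D_{x_1}$, and similarly $\Dl_w$, $\Dr_w$.
The operators $\Dl_x$ and $\Dr_y$ commute, both are derivations for $\times$, and
\begin{equation}\label{leibniz}
D_x(\sigma \rtimes \pi) = (\Dl_x\sigma + \Dr_x\sigma) \rtimes \pi + \sigma \rtimes D_x\pi,
\qquad \sigma \rtimes \pi = \sigma^\vee \rtimes \pi.
\end{equation}
Moreover, $D_x$ and $D_y$ commute unless they belong to the same $\rho$ and $|x-y| = 1$.
See \cite{T} and \cite[\S 5]{X1}.
Thus $D_w$ of a product is a sum over all ways of distributing the letters of $w$ among the factors.

A \emph{string} is a word $(x,x+1,\dots,z)$ or $(x,x-1,\dots,z)$,
and a \emph{tail} of it is a nonempty final part.
For a string $w$, let $\sigma_w$ be the socle of $\rho|\cdot|^x \times \dots \times \rho|\cdot|^z$.
We shall use Casselman's criterion in the following form.
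\begin{itemize}
\item[(L3)]
If $\pi$ is a discrete series and $v$ is a decreasing word whose last letter is $-z$
and whose first letter is at most $z$, then $D_v\pi = 0$.
\end{itemize}
Indeed, the longest string ending $v$ can be commuted to the front, and the sum of its letters is not positive.

\subsection{Speh representations}
Consider a rectangular matrix whose rows are increasing strings and whose columns are decreasing strings.
Its columns form a multi-set of segments $\mm$, and $U = L(\mm)$ is a \emph{Speh representation}.
We say that $U$ \emph{absorbs} a word $v$ if $\Dl_vU \neq 0$.
By \cite{KL}, the increasing (resp.~decreasing) words absorbed by $U$
are exactly the initial parts of its first row (resp.~first column).
For the whole first row or column $v$, the derivative $\Dl_vU$ is obtained by deleting $v$ from the matrix.

We identify the block $[A,B]$ with the self-dual Speh representation
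\[
\begin{pmatrix} B & \cdots & A \\ \vdots & & \vdots \\ -A & \cdots & -B \end{pmatrix}.
\]
For any sum of blocks $\psi$, the product $\tau_\psi$ of these unitary representations is irreducible \cite{Be}.
It equals $L(\phi_\psi)$, where $\phi_\psi$ is the multi-set of all their columns.

\subsection{Character identities}
From now on, the representations of general linear groups are supported on the lines
$\rho|\cdot|^{x+\Z}$ for which $[x]_\rho$ is a block.
Let $\theta$ be the pinned outer automorphism of $\GL_N(F)$,
and let $\KK$ be the group generated by the twisted characters
of the representations of finite length of $\GL_N(F) \rtimes \pair{\theta}$, $N \geq 0$.
It has a basis $\{\ttau\}$ indexed by the self-dual irreducible $\tau$,
where $\theta$ acts by the Whittaker normalization \cite[\S 2.2]{Ar}.
On $\KK$ we have operators $\sigma \rtimes$ and $D_x$.
They are given by $V \mapsto \sigma \times V \times \theta(\sigma)$ and $V \mapsto \Dl_x\Dr_xV$
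with the inherited actions of $\theta$.
The twisted standard modules $\Delta_1 \times \dots \times \Delta_r \rtimes \ttau_0$, with $\tau_0$ tempered,
form a second basis.
By the definition of the normalization, such a module with socle $\tau$ contains $\ttau$ with coefficient $1$.

Let $\psi$ be a parameter of $G_n$ of good parity.
Identify a subset $s \subset I$ with $\sum_{i \in s}\alpha_i$, so that $+$ is the symmetric difference.
Let $\psi_s$ be the sum of the blocks in $s$, and put
\[
s_\psi = \{i \in I \mid b_i \text{ is even}\}, \qquad
\Theta(\psi,s) = \sum_{\pi \in \Pi_\psi} \pair{s+s_\psi,\pi}_\psi\, \pi.
\]
Then $\Theta(\psi,s_\psi)$ is the sum of the members of $\Pi_\psi$.
Also $\Theta(\psi,s) = \Theta(\psi,I \setminus s)$, so we may always assume that $s$ contains a given index.

\begin{thm}[{\cite[Theorems 1.5.1, 2.2.1]{Ar}, \cite[\S 6]{X1}}]\label{endo}
\begin{enumerate}
\item
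Twisted endoscopy gives an injective linear map $\sS$ from $\KK$ to the stable virtual representations
of quasi-split symplectic and special orthogonal groups.
It commutes with $\sigma \rtimes$ and $D_x$.
For every sum of blocks $\psi$, we have $\sS(\ttau_\psi) = \sum_{\pi \in \Pi_\psi}\pair{s_\psi,\pi}_\psi\,\pi$.
\item
Let $\sT(u,v) = \sT(v,u)$ be the endoscopic transfer of $\sS(u) \otimes \sS(v)$ to $G_n$,
for $u,v \in \KK$ of complementary ranks and central characters. Then
\begin{gather*}
\Theta(\psi,s) = \sT(\ttau_{\psi_s},\ttau_{\psi_{I \setminus s}}), \\
\sigma \rtimes \sT(u,v) = \sT(\sigma \rtimes u,v), \qquad
D_x\sT(u,v) = \sT(D_xu,v)+\sT(u,D_xv).
\end{gather*}
\item
If $\psi = \phi$ is tempered, that is, all $b_i = 1$,
then $\Pi_\phi$ is the tempered $L$-packet.
It has one member $\pi(\phi,\ep)$ for each character $\ep$ of the component group.
\end{enumerate}
\end{thm}

The usual conventions apply in (1).
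Representations of even orthogonal groups are taken up to the outer automorphism,
and odd orthogonal parameters are twisted by their determinants.
We use (1) for two consequences only.
First, \eqref{leibniz} holds with $\pi$ replaced by an element of $\KK$.
Second, if all $b_i$ have the same parity, then $s_\psi$ is trivial in the component group,
so $\sS(\ttau_\psi)$ is a nonzero sum of representations.

\begin{lem}\label{leading}
\begin{enumerate}
\item
Let $\psi$, $\chi$ be sums of blocks with $\phi_\psi = \mm+\phi_\chi+\mm^\vee$.
Then $\tau_\psi$ occurs once in $L(\mm) \times \tau_\chi \times L(\mm)^\vee$,
and $\ttau_\psi$ has coefficient $1$ in $L(\mm) \rtimes \ttau_\chi$.
\item
For a parameter $\psi$ of $G_n$, there is $\pi \in \Pi_\psi$ with $m(\pi,\Theta(\psi,s)) = 1$ for all $s$.
\item
For every $\pi \in \Pi_\psi$, the multi-set $\lambda(\pi)$ is the cuspidal support of $\tau_\psi$.
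\item
$\Theta(\psi+2[x],s') = \delta_x \rtimes \Theta(\psi,s)$, where $s'$ is $s$ together with the two new blocks.
\end{enumerate}
\end{lem}
\begin{proof}
Expand in standard modules and use (L1), noting that the norm is additive. This gives (1).
By Theorem \ref{endo}, it also writes $\Theta(\psi,s)$ as a combination of standard modules
whose parameters have the cuspidal support of $\tau_\psi$,
and are either $\phi_\psi$ or of smaller norm.
The one with parameter $\phi_\psi$ and trivial character has coefficient $1$.
This gives (2) (cf.~\cite[Proposition 7.4.1]{Ar}) and, by (L2), also (3).
Finally, $\delta_x \rtimes \ttau_{\psi_s} = \ttau_{\psi_s+2[x]}$ by (1), which gives (4).
\end{proof}

\section{Two moves on $A$-parameters}\label{s.moves}

\subsection{Derivatives of packets}

\begin{lem}\label{vanish}
Let $\pi \in \Pi_\psi$, and let $w$ be an increasing (resp.~decreasing) string with $D_w\pi \neq 0$.
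Then $w$ is a concatenation of initial parts of first rows (resp.~first columns) of blocks of $\psi$.
In particular, $w$ begins with some $B_j$, and some block absorbs a tail of $w$.
\end{lem}
\begin{proof}
We have $D_w\Theta(\psi,s_\psi) \neq 0$.
By Theorem \ref{endo} (2), the letters of $w$ can be distributed among the blocks
so that each block absorbs the word it receives. These words are monotone.
\end{proof}

\begin{lem}\label{descent}
Let $w$ be a string with last letter $z$ such that $-z$ is not a letter of $w$.
Let $\pi'$ be irreducible with $D_w\pi' \neq 0$.
Assume that $D_v\pi' = 0$ for all tails $v \neq w$, and that $D_vD_w\pi' = 0$ for all tails $v$.
Then $\pi = D_w\pi'$ is irreducible, $\pi' \hookrightarrow \sigma_w \rtimes \pi$,
and $\pi'$ is the only constituent of $\sigma_w \rtimes \pi$ not killed by $D_w$.
\end{lem}
\begin{proof}
The part of the Jacquet module of $\pi'$ whose general linear factor has cuspidal support $w$
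is a nonzero direct summand. Let $\tau \boxtimes \pi$ be an irreducible quotient of it.
By the Langlands or the Zelevinsky classification,
$\tau \hookrightarrow \sigma_{v_k} \times \dots \times \sigma_{v_1}$ for a decomposition $w = v_1 \cdots v_k$ into strings.
Then $D_{v_k}\pi' \neq 0$, so $k = 1$ and $\tau = \sigma_w$.
Hence $\pi \leq D_w\pi'$ and $\pi' \hookrightarrow \sigma_w \rtimes \pi$.

Now expand $D_w(\sigma_w \rtimes \pi)$ by \eqref{leibniz}.
The operator $\Dr$ never contributes, since it would need the letter $-z$.
So $\sigma_w$ receives an initial part of $w$ and $\pi$ receives the rest, which must be empty.
Thus $D_w(\sigma_w \rtimes \pi) = \pi$, and the lemma follows.
\end{proof}

\begin{defi}\label{def.move}
A \emph{move} $\psi' \to \psi$ between sums of blocks changes one block $i$, with $\rho_i = \rho$,
by deleting its two outer rows or its two outer columns. It comes with a string $w$:
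\begin{align*}
\text{(R)} &\quad [A+1,B+1] \to [A,B], && w = (B+1,\dots,A+1), && A+B \geq 0; \\
\text{(C)} &\quad [A,B] \to [A-1,B+1], && w = (B,\dots,-A), && A > B.
\end{align*}
The move is \emph{free} if no other block absorbs a tail of $w$.
This means that no $j \in I_\rho \setminus \{i\}$ satisfies
$B+1 \leq B_j \leq A+1 \leq A_j$ in case (R),
or $-A \leq B_j \leq B$ and $A \leq A_j$ in case (C).
\end{defi}

For a free move, the last letter of $w$ can only go to block $i$, which then takes all of $w$.
The same holds on the right.
Hence $\Dl_w\Dr_w\tau_{\psi'} = \tau_\psi$, and
\[
D_w\ttau_{\psi'} = c(\psi',\psi)\,\ttau_\psi \qquad \text{with } c(\psi',\psi) = \pm1.
\]
We call $c(\psi',\psi)$ the \emph{sign} of the move.
If block $i$ disappears in case (C), we drop $i$ from subsets of $I$ without comment.

\begin{prop}\label{move}
Let $\psi' \to \psi$ be a free move between parameters of the groups $G_n$.
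For $i \in s \subset I$, put $c_s = c(\psi'_s,\psi_s)$.
\begin{enumerate}
\item
$D_w\Theta(\psi',s) = c_s\Theta(\psi,s)$.
\item
$D_w$ maps the set of $\pi' \in \Pi_{\psi'}$ with $D_w\pi' \neq 0$ bijectively onto the set of members of $\Pi_\psi$,
and $\pi' \hookrightarrow \sigma_w \rtimes D_w\pi'$ for these $\pi'$.
\item
If $\pi'$ and $\pi$ are any irreducible representations with $D_w\pi' = \pi$ and $\pi' \leq \sigma_w \rtimes \pi$,
then $m(\pi',\Theta(\psi',s)) = c_s\, m(\pi,\Theta(\psi,s))$.
\end{enumerate}
\end{prop}
\begin{proof}
Expand $D_w\sT(\ttau_{\psi'_s},\ttau_{\psi'_{I \setminus s}})$ by Theorem \ref{endo} (2).
As above, all of $w$ must go to block $i$, which proves (1).
Taking for $s$ the set $s_{\psi'}$ or its complement,
we see that $D_w$ sends the sum of the members of $\Pi_{\psi'}$ to the sum of the members of $\Pi_\psi$.
No block of $\psi'$ absorbs a tail $v \neq w$, and no block of $\psi$ absorbs any tail.
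By Lemma \ref{vanish}, we can therefore apply Lemma \ref{descent} to each $\pi' \in \Pi_{\psi'}$ with $D_w\pi' \neq 0$.
This proves (2).
In (3), Lemma \ref{descent} shows that a member of $\Pi_{\psi'}$ with derivative $\pi$ can only be $\pi'$.
Now compare coefficients in (1).
\end{proof}

\subsection{The sign of a move}

\begin{prop}\label{sign}
In Proposition \ref{move}, $c_s = 1$ in case (C).
In case (R), let $a = A+B+1$ and $b = A-B+1$. Then
\[
c_s = (-1)^{\#(s \cap N)}, \qquad
N = \{j \in I_\rho \setminus \{i\} \mid a_j = a+1,\ \max\{b,b_j\} \text{ is even}\}.
\]
\end{prop}

For blocks with the same $\rho$, the parity of $a_j+b_j$ is fixed.
So $a_j = a+1$ implies $b_j \not\equiv b \bmod 2$.

\begin{proof}
\emph{Step 1: a comparison.}
Let $\psi' \to \psi$ be a free move between sums of blocks.
Let $M' = L(\mm') \rtimes \ttau_{\chi'}$ and $M = L(\mm) \rtimes \ttau_\chi$
be as in Lemma \ref{leading} (1), for $\psi'$ and $\psi$ respectively.
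Suppose that $\Dl_w\Dr_w$ sends the representation underlying $M'$ to the one underlying $M$,
and that $D_wM' = eM$. We claim that $c(\psi',\psi) = e$.
Indeed, $\tau_\psi$ occurs once in the derivative of the representation underlying $M'$,
and the constituent $\tau_{\psi'}$ accounts for it.
So only $\ttau_{\psi'}$ contributes to the coefficient of $\ttau_\psi$ in $D_wM'$, and Lemma \ref{leading} (1) gives the claim.

In case (C), take $M' = \Delta[B,-A] \rtimes \ttau_\psi$ and $M = \ttau_\psi$.
Neither $\tau_\psi$ nor $\Delta[A,-B]$ can receive the last letter $-A$.
So the claim applies with $e = 1$. From now on we are in case (R).

\emph{Step 2: reduction to two blocks.}
If all blocks of a move have $b$'s of the same parity, its sign is $1$.
This is because $\sS(\ttau_{\psi'})$ and $\sS(\ttau_\psi)$ are then nonzero sums of representations.
In particular, $c_{\{i\}} = 1$.

Take $\pi \in \Pi_\psi$ as in Lemma \ref{leading} (2), and $\pi' \in \Pi_{\psi'}$ with $D_w\pi' = \pi$.
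Then $m(\pi',\Theta(\psi',s)) = c_s$ for all $s \ni i$.
Hence $\pi'$ occurs once in $\Pi_{\psi'}$, and $c_s = \pair{s+s_{\psi'},\pi'}_{\psi'}$.
As the right side comes from a character,
\[
c_s = \prod_{j \in s \setminus \{i\}} c_{\{i,j\}}.
\]
It remains to treat two blocks $i,j$ with $b_j \not\equiv b \bmod 2$,
and to show that the sign $c$ is $-1$ exactly when $j \in N$.

\emph{Step 3: cutting a block.}
To \emph{cut} $l$ columns from a block $[A_0,B_0]$ is to replace it by the three \emph{pieces}
$U$, $[A_0-l,B_0+l]$ and $U^\vee$, where $U$ consists of the first $l$ columns.
We call the middle piece the \emph{core}. Empty pieces are ignored, and an uncut block is its own core.
The first rows of the pieces divide $(B_0,\dots,A_0)$ into consecutive strings,
and the core, if nonempty, has the same number of rows as the block.

Cut block $j$, or cut block $i$ by the same $l$ in $\psi'$ and $\psi$.
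This gives $M' = U' \rtimes \ttau_{\chi'}$ and $M = U \rtimes \ttau_\chi$, where $\chi'$ and $\chi$ are the sums of the cores.
Assume the following.
\begin{itemize}
\item[($*$)]
No piece of $j$ absorbs a part of $w$ that ends at the last letter of the first row of a piece of $i$ in $\psi'$.
\end{itemize}
Distribute the letters of $w$, starting from the end.
By ($*$), each piece of $i$ in turn must take its whole first row.
So only one term survives, both in $\Dl_w\Dr_w$ of the underlying product and in $D_wM'$.
By Step 1, $c$ is the sign of the free move $\chi' \to \chi$, and $c = 1$ if the core of $i$ is empty.
By Step 2, also $c = 1$ if the core of $j$ is empty.

\emph{Step 4: two blocks.}
Suppose first that $\rho|\cdot|^{A+1}$ is not in the first row of $j$.
If $\rho_j = \rho$ and $a_j = a+1$, this forces $A_j \leq A$ and $b_j < b$.
So $j \in N$ if and only if $\rho_j = \rho$, $a_j = a+1$ and $b$ is even.
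Every cut of $j$ satisfies ($*$).
Thus $c = 1$ if $b_j$ is even.
Otherwise $b = 2l$, and we may assume that $j$ is $[x]_{\rho_j}$.
Then $j \in N$ if and only if $j$ is $[B+l]_\rho$.
If $j \notin N$, cut $l$ columns from $i$ to get $c = 1$.
If $j \in N$, cut $l-1$ columns from $i$ to reach the move
\begin{equation}\label{base1}
[x+1,x]+[x] \to [x,x-1]+[x], \qquad w = (x,x+1).
\end{equation}

Suppose next that $\rho|\cdot|^{A+1}$ is in the first row of $j$.
As the move is free, $B_j \leq B$, so $b_j > b$ and every cut of $i$ satisfies ($*$).
Thus $c = 1$ if $b$ is even, and then $j \notin N$.
Otherwise $b_j = 2l$, and we may assume that the move is $[x] \to [x-1]$.
Then $j \in N$ if and only if $B_j+l = x$.
If $j \notin N$, cut $l$ columns from $j$ to get $c = 1$.
If $j \in N$, cut $l-1$ columns from $j$ to reach the move
\begin{equation}\label{base2}
[x,x-1]+[x] \to [x,x-1]+[x-1], \qquad w = (x).
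\end{equation}

\emph{Step 5: both \eqref{base1} and \eqref{base2} have sign $-1$.}
Put $\Delta = \Delta[x-1,-x]$. The decomposition of a product of two linked segments gives, respectively,
\[
\Delta[x,-x-1] \rtimes \tdelta_x = \ttau_{\psi'} \pm \delta_x \rtimes \tdelta_{x+1},
\qquad
\Delta \rtimes \tdelta_x = \ttau_{\psi'} \pm \delta_x \rtimes \tdelta_{x-1}.
\]
Apply $D_w$, using \eqref{leibniz} and $D_y\tdelta_y = \tdelta_{y-1}$ for $y \geq 1$.
Let $M$ be $\Delta \rtimes \tdelta_x$ in the first case and $\Delta \rtimes \tdelta_{x-1}$ in the second.
Up to a tempered term, both identities become
\[
M = c\,\ttau_\psi \pm 2M.
\]
Since $\ttau_\psi$ has coefficient $1$ in $M$, we get $1 = c \pm 2$. Hence $c = -1$.
\end{proof}

We record the well-known tempered case.

\begin{cor}\label{tempered}
Let $\phi$ be tempered of good parity, and let $\pi = \pi(\phi,\ep)$.
\begin{enumerate}
\item
Suppose that $x \geq 1$ and that $[x]$ occurs once in $\phi$.
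If $[x-1]$ occurs in $\phi$ and $\ep([x-1]) \neq \ep([x])$, then $D_x\pi = 0$.
Otherwise $D_x\pi = \pi(\phi-[x]+[x-1],\ep)$, where the new block inherits the sign of $[x]$.
\item
$\delta_x \rtimes \pi$ is the direct sum of the $\pi(\phi+2[x],\ep')$ with $\ep'$ extending $\ep$.
It is irreducible if $[x]$ occurs in $\phi$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Fourier inversion in $s$ to Proposition \ref{move} (1), where $N = \emptyset$, and to Lemma \ref{leading} (4).
\end{proof}

\section{The non-negative DDR case}\label{s.ddr}
Throughout this section $\psi$ is a non-negative DDR, so there are no inversions.
Segments of $J(\EE)$ from different blocks are unlinked.
Hence $J(\EE)$ is indeed a standard module, and the $\pi(\EE)$ are pairwise inequivalent.

\begin{thm}\label{ddr}
For every $s \subset I$, we have $\Theta(\psi,s) = \sum_\EE \eta_\EE(s+s_\psi)\,\pi(\EE)$.
\end{thm}

\subsection{Non-tempered members}

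\begin{lem}\label{front}
Let $\pi$ be irreducible.
Suppose that $\phi_\pi$ contains $\Delta[x,-y]$ with $x < y$, or contains it twice with $x = y$.
Then $D_{x',\dots,-y'}\pi \neq 0$ for some $x' \leq x$ and $y' \geq y$.
\end{lem}
\begin{proof}
By the Langlands classification and Corollary \ref{tempered} (2),
$\pi \hookrightarrow \Delta_1 \times \dots \times \Delta_r \rtimes \pi_0$
with non-decreasing centres and with $\Delta[x,-y]$ among the $\Delta_k$.
Take the first $\Delta_k$ of the form $\Delta[x',-y']$ with $x' \leq x$ and $y' \geq y$.
An earlier segment linked to it would have smaller top and smaller bottom, contrary to this choice.
So $\Delta_k$ can be moved to the front, and Frobenius reciprocity applies.
\end{proof}

\begin{lem}\label{exhaust}
Let $\pi \in \Pi_\psi$.
If $D_{B_i,\dots,-A_i}\pi = 0$ for all $i$ with $b_i \geq 2$,
then $\pi = \pi(\EE)$ for some $\EE$ with all $l_i = 0$.
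\end{lem}
\begin{proof}
Let $\Delta_\rho[x,-y]$ be a Langlands segment of $\pi$, and take $x',y'$ from Lemma \ref{front}.
By Lemma \ref{vanish}, some $k \in I_\rho$ has $B_k \leq x' < y' \leq A_k$,
and $x' = B_j$ for some $j \in I_\rho$.
The intervals $[B_j,A_j]$ are disjoint, so $x' = B_k$.
Our assumption now gives $y' \neq A_k$. Thus
\begin{equation}\label{inside}
0 \leq B_k \leq x < y < A_k.
\end{equation}
In particular, every segment of $\phi_\pi$ has top $\geq 0$ and bottom $\leq 0$.
For such a parameter, the number of segments with top $u \geq 0$
is the multiplicity of $u$ in $\lambda(\pi)$ minus that of $u+1$.
By Lemma \ref{leading} (3), $\phi_\pi$ has the same tops as $\phi_\psi$.
So, for each $\rho$, the set $X_\rho = \bigsqcup_{i \in I_\rho}\{B_i,\dots,A_i\}$ is the disjoint union of
the $x$'s and the $y$'s of the Langlands segments
and the $u$'s for which $[u]_\rho$ occurs in the parameter $\phi_0$ of the tempered part $\pi_0$.

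Suppose that there is a Langlands segment for $\rho$, and choose one with $y$ maximal.
By \eqref{inside}, $y+1 \in X_\rho$, and it is neither an $x$ nor a $y$.
Hence $[y+1]$ occurs once in $\phi_0$, while $[y]$ does not occur.
By Corollary \ref{tempered} (1), $\pi_0 \hookrightarrow \rho|\cdot|^{y+1} \rtimes \pi_1$ for some $\pi_1$.
The Langlands segments for $\rho$ have tops less than $y$, so all Langlands segments commute with $\rho|\cdot|^{y+1}$.
Therefore $D_{y+1}\pi \neq 0$.
This contradicts Lemma \ref{vanish}, because $B_k < y+1 \leq A_k$.

So $\pi = \pi(\phi,\ep)$ with $\phi = \sum_\rho\sum_{u \in X_\rho}[u]_\rho$.
For $B_i < u \leq A_i$ we have $D_u\pi = 0$ by Lemma \ref{vanish}.
By Corollary \ref{tempered} (1), $\ep$ alternates on each block.
\end{proof}

\subsection{Tempered members}
Fix $\EE$ with all $l_i = 0$, and let $\pi = \pi(\EE)$.
We do not yet know that $\pi \in \Pi_\psi$.
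Fix a block $i$, say $[A,B]$, with $b = A-B+1 \geq 2$.
Then $\pi$ is a discrete series, and by Corollary \ref{tempered} (1),
\begin{equation}\label{killed}
D_x\pi = 0 \qquad \text{for } B < x \leq A.
\end{equation}
For $B \leq y \leq A$ with $y-B \in \Z$, put $P_y = \Delta[B,-y] \rtimes \pi$.

\begin{lem}\label{irred}
Each $P_y$ is irreducible.
Moreover, $D_{B,\dots,-y}P_y$ is $\pi$ for $y > B$, and $2\pi$ for $y = B$.
\end{lem}
\begin{proof}
For $y = B$, use Corollary \ref{tempered} (2), \eqref{leibniz} and (L3).
Let $y > B$.
We expand $D_{x,\dots,-z}P_y$ for any $x \leq y \leq z$.
The last letter $-z$ cannot go to $\pi$, by (L3).
It cannot be removed by $\Dr$, which only uses the letters $y,\dots,-B$.
So $z = y$, and $\Dl$ consumes the whole of $\Delta[B,-y]$.
The remaining letters $x,\dots,B+1$ must go to $\pi$, which by \eqref{killed} forces $x = B$.
Hence
\begin{equation}\label{oneword}
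D_{x,\dots,-z}P_y =
\begin{cases} \pi & \text{if } (x,z) = (B,y), \\ 0 & \text{otherwise}. \end{cases}
\end{equation}

Let $\pi'$ be a constituent of the standard module $P_y$.
The parameter of $P_y$ has two segments with top $y$, namely $\delta_y$ and $\Delta[y,-B]$,
and none with bottom $y+1$.
So $y$ occurs twice more often than $y+1$ in $\lambda(\pi')$, that is, the two multiplicities differ by $2$, by (L2).
Hence $\phi_{\pi'}$ has at least two segments with top $y$.
Either two of them equal $\delta_y$, or one of them or its dual is $\Delta[x,-z]$ with $x \leq y \leq z$ and $x < z$.
In both cases Lemma \ref{front} gives $D_{x,\dots,-z}\pi' \neq 0$ for some $x \leq y \leq z$.
By \eqref{oneword}, $P_y$ has only one constituent.
\end{proof}

\begin{prop}\label{split}
Let $\psi^\flat$ be obtained from $\psi$ by replacing $[A,B]$ with $[B]+[A-1,B+1]+[A]$.
For $s \ni i$, let $s^\flat$ be obtained from $s$ by replacing $i$ with these new blocks. Then
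\[
m(\pi,\Theta(\psi,s)) = (-1)^{b-1}\, m(\pi,\Theta(\psi^\flat,s^\flat)).
\]
\end{prop}
\begin{proof}
Put $\psi_y = \psi+[B]+[y]$, and let $s'$ be $s$ together with the two added blocks.
We follow the coefficient $m_y = m(P_y,\Theta(\psi_y,s'))$ from $y = B$ to $y = A$.

First, $\Theta(\psi_B,s') = \delta_B \rtimes \Theta(\psi,s)$ by Lemma \ref{leading} (4).
Suppose that $P_B \leq \delta_B \rtimes \pi_1$ with $\pi_1 \in \Pi_\psi$.
Since $\pi_1$ is unitary, $P_B$ is a subrepresentation, so $\pi_1 \leq D_{B,\dots,-B}P_B = 2\pi$.
Hence $m_B = m(\pi,\Theta(\psi,s))$.

Next, let $y > B$.
Lowering $[y]$ to $[y-1]$ is a free move $\psi_y \to \psi_{y-1}$ of type (R), with $w = (y)$.
By \eqref{leibniz} and \eqref{killed}, we have $D_yP_y = P_{y-1}$ and $P_y \leq \rho|\cdot|^y \rtimes P_{y-1}$.
The set $N$ of this move is $\{i\}$ if $2y = A+B+1$, and is empty otherwise.
The first case occurs for exactly one $y$ if $b$ is even, and for none if $b$ is odd.
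Propositions \ref{move} (3) and \ref{sign} give $m_A = (-1)^{b-1}m_B$.

Finally, $[A,B] \to [A-1,B+1]$ is a free move $\psi_A \to \psi^\flat$ of type (C),
with $\sigma_w \rtimes \pi = P_A$ and $D_wP_A = \pi$.
The same propositions give $m_A = m(\pi,\Theta(\psi^\flat,s^\flat))$.
\end{proof}

\subsection{Proof of Theorem \ref{ddr}}
We use induction on $\sum_i(b_i-1)$. When this is $0$, the assertion is Theorem \ref{endo} (3).

Let $b_i \geq 2$, and let $\psi \to \psi^-$ be the move of type (C) at $i$. It is free.
Lowering $l_i$ by one is a bijection $\EE \mapsto \EE^-$
from the $\EE$ with $l_i \geq 1$ to the extended multi-segments with support $\psi^-$,
and $\eta_\EE(s+s_\psi) = \eta_{\EE^-}(s+s_{\psi^-})$.
By induction and Proposition \ref{move} (2),
the members of $\Pi_\psi$ not killed by $D_{B_i,\dots,-A_i}$ correspond to the $\pi(\EE^-)$.
The member corresponding to $\pi(\EE^-)$ embeds in
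\[
\Delta[B_i,-A_i] \rtimes \pi(\EE^-) \hookrightarrow \Delta[B_i,-A_i] \rtimes J(\EE^-) \cong J(\EE),
\]
so it is $\pi(\EE)$.
Its coefficient in $\Theta(\psi,s)$ is $\eta_\EE(s+s_\psi)$, by Propositions \ref{move} (3) and \ref{sign}.

By Lemma \ref{exhaust}, it remains to find the coefficient of $\pi(\EE)$ when all $l_j = 0$.
Choose $i$ with $b_i \geq 2$, and apply Proposition \ref{split}.
We have $\pi(\EE) = \pi(\phi,\ep) = \pi(\EE^\flat)$ for some $\EE^\flat$ with support $\psi^\flat$ and all $l$'s zero.
On any block, the value of $\eta_\EE$ or $\eta_{\EE^\flat}$ is the product of the alternating signs $\ep$ along that block.
For a block with an even number $b$ of columns, this product is $(-1)^{b/2}$.
Hence
\[
\eta_{\EE^\flat}(s^\flat) = \eta_\EE(s), \qquad
\eta_{\EE^\flat}(s_{\psi^\flat}) = (-1)^{b_i-1}\eta_\EE(s_\psi).
\]
The induction hypothesis for $\psi^\flat$ now shows that the coefficient is $\eta_\EE(s+s_\psi)$.
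\qed

\section{The general case}\label{s.general}

\subsection{Proof of Theorem \ref{main}}
Fix $t$.
Definition \ref{def.E} (3) describes a chain of moves of type (R) from $\psi^t$ to $\psi$.
Each of them is free.
Indeed, suppose that block $i$ moves from $[A+1,B+1]$ to $[A,B]$, so that $A \geq A_i$ and $B \geq B_i$.
A block $j \succ i$ has not yet moved, so its first row lies above $A+1$.
A block $j \prec i$ has reached $[A_j,B_j]$, and admissibility rules out $B_j > B_i$ together with $A_j > A_i$.

We claim that along the chain
\begin{equation}\label{goal}
\Theta(\psi,s) = \sum_\EE \eta_\EE(s+s_\psi)\,\pi(\EE) \qquad \text{for all } s \subset I,
\end{equation}
where the nonzero $\pi(\EE)$ are irreducible and pairwise inequivalent.
At $\psi^t$ this is Theorem \ref{ddr}.
Suppose that it holds for $\psi'$, and let $\psi' \to \psi$ be the next move, at $i$.
The assertion on the $\pi(\EE) = D_w\pi(\EE')$ passes to $\psi$ by Proposition \ref{move} (2).

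The move lowers $a_i$ from $a+2$ to $a$.
So the pairs that become, or cease to be, inversions are exactly the $\{i,j\}$ with $j \in N$.
Thus $\eta_\EE = \eta_{\EE'}\prod_{j \in N}\chi_j$,
where the character $\chi_j$ is $-1$ on $\alpha_i$ and $\alpha_j$ and is $1$ on the other generators.
Exactly one of $i$ and $j$ lies in $s_\psi = s_{\psi'}$.
Hence, for $s \ni i$, we have $\chi_j(s+s_\psi) = -1$ if and only if $j \in s$.
By Proposition \ref{sign},
\[
\eta_\EE(s+s_\psi) = c_s\,\eta_{\EE'}(s+s_{\psi'}).
\]
Now Proposition \ref{move} (1) gives \eqref{goal} for $s \ni i$.
Both sides of \eqref{goal} are unchanged when $s$ is replaced by its complement, so the claim follows.
Taking $s = s_\psi$ in \eqref{goal} proves (2), and varying $s$ proves (3).

Only the independence of $t$ remains.
Consider first a move $\psi' \to \psi$ of type (R) between two non-negative DDRs.
By \eqref{leibniz} and Corollary \ref{tempered} (1), each letter $x$ of $w$ in turn acts on $J(\EE')$ in exactly one way,
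replacing $x$ by $x-1$ in its data. So $D_wJ(\EE') = J(\EE)$.
The two packets have the same size by Theorem \ref{ddr}, so $D_w$ is a bijection between them.
Hence $D_w\pi(\EE') = \pi(f(\EE))$ for a permutation $f$ of the set of $\EE$'s, and $\pi(f(\EE)) \leq J(\EE)$.
By (L1), $f$ lowers the norm wherever it is not the identity.
A permutation of a finite set cannot do this, so $D_w\pi(\EE') = \pi(\EE)$.

Any two choices of $t$ lie below a common third one, so it is enough to compare $t$ with some $t' \geq t$.
The letters that lower block $i$ from $t'_i$ to $t_i$ are at least $B_i+t_i+1$.
The letters that lower a block $j \prec i$ from $t_j$ to $0$ are at most $A_j+t_j \leq B_i+t_i-1$.
The corresponding derivatives therefore commute, and the chain for $t'$ can be rearranged to pass through $\psi^t$.
Its first part consists of moves between non-negative DDRs, so it sends $\pi(\EE^{t'})$ to $\pi(\EE^t)$.
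This proves (1).
\qed

\subsection{An example for the sign}

\begin{ex}\label{ex.sign}
Let $\rho$ be trivial, and let
$\psi = S_3 \boxtimes S_3+S_2 \boxtimes S_2 = [2,0]+[1,0]$, a parameter of $\Sp_{12}(F)$.
Both orders of the blocks are allowed in \cite{At}.
Take $l = 1$ on both blocks and $\eta = +1$ on $[2,0]$.
By Xu's rules for non-vanishing and for changing the order \cite{X3}, recalled in \cite[\S 4]{At},
these data define the same nonzero representation for the two orders.

The larger $b$ is odd, so neither order has an inversion,
and Definition \ref{def.eta} gives the trivial character in both cases.
The formula in the arXiv version of \cite{At} counts a pair of blocks with $b$'s of opposite parity
whenever the earlier block has the larger $a$ and the larger $b$.
It gives the trivial character for $[1,0] \prec [2,0]$, but the nontrivial one for $[2,0] \prec [1,0]$.
So it cannot hold as stated.
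\end{ex}

\end{document}
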